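\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ev}{\mathbf{e}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf On the Existence of Star-Products\\[2mm] with a Finite Range of Nonlocality}
\vskip 1cm
{\bf Abstract}
\end{center}

We determine when the canonical commutation relations of the coordinates can be realized by an associative, unital product with a finite range of nonlocality. Such a product can be invariant under any closed group of translations except the full one, and its kernel can be a distribution of any positive order, but not a measure. On the negative side, we show that every translation invariant associative product of finite range is a multiple of the pointwise product. This rules out the step-function product proposed by L\aa ngvik and Zahabi. On the positive side, we construct an exactly associative Hermitian product of arbitrarily short range, in which a single translation is broken to an arbitrarily fine lattice. It coincides with the Weyl-Moyal product on polynomials up to any prescribed degree.

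\section{Introduction}

Noncommutative field theory starts from the assumption that the coordinates are operators obeying
\be
[\hat x_\mu,\hat x_\nu]=i\theta_{\mu\nu}. \label{ccr}
\ee
Relations of this kind are suggested by the gravitational limits on localization \cite{DFR}, and they arise with a constant $\theta_{\mu\nu}$ for open strings in a background field \cite{SW}. They are usually realized by the Weyl-Moyal product, whose value at a point depends on its factors at arbitrarily distant points. This infinite nonlocality is commonly held responsible for UV/IR mixing \cite{MRS} and for the failure of microcausality \cite{Sol}.

L\aa ngvik and Zahabi \cite{LZ} asked whether the range of the product can be made finite while keeping both \eqref{ccr} and associativity. They found that an extra exponential of derivatives does not help, and that a Gaussian damping of the kernel destroys associativity. They then proposed a step-function cutoff, whose associativity they left undecided. The two cutoffs also appear in \cite{Sax}.

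Other work does not settle the question. Translation invariant products were analysed in \cite{GLV,Var}, where they are reduced to the Weyl-Moyal product up to a coboundary. There the product of two plane waves carries a factor $e^{\alpha}$ which never vanishes, whereas a cutoff may well produce zeros. The locally noncommutative space-times of \cite{BW,HNW} have good support properties, but their noncommutativity parameter has compact support, so that \eqref{ccr} is changed. The local quantizations of \cite{Li} reproduce the commutator only asymptotically and do not define a product of functions.

In this work we answer the question for all continuous products of smooth functions which have the function $1$ as their unit. There are two obstructions. The product cannot be invariant under all translations, and, whatever its symmetry, its kernel cannot be a function or a measure. Our main result is that these obstructions are sharp. If one translation is broken to a lattice, and the kernel is allowed an arbitrarily small positive order, then a product with the required properties exists for every $\theta_{\mu\nu}$ and every range.

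Section \ref{rep} collects the representations of the star-product that we need. In section \ref{mod} we state the results, derive the obstructions and construct the new product. Section \ref{concl} discusses what the construction does and does not give for field theory.

\section{Representations of the star-product \label{rep}}

We work on $\R^d$, $d\geq2$, with a real, constant, antisymmetric matrix $\theta\neq0$, which may be degenerate. Time and other commuting coordinates can be carried along as parameters. On polynomials the Weyl-Moyal product is the finite sum
\be
(f*_Wg)(x)=\exp\Big[\frac i2\theta_{\mu\nu}\frac{\partial}{\partial x_\mu}\frac{\partial}{\partial y_\nu}\Big]f(x)g(y)\Big|_{y=x}. \label{moyal}
\ee
In the plane, with $\theta_{12}=\theta$ and $u\wedge v=u_1v_2-u_2v_1$, its integral representation is of the form
\be
(f\star g)(x)=\int du\,dv\;K(u,v)\,f(x+u)\,g(x+v), \label{kernel}
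\ee
with $K=K_W=(\pi\theta)^{-2}e^{2iu\wedge v/\theta}$. The two cutoffs of \cite{LZ} are
\be
K'=K_W\,e^{-(u^2+v^2)/\theta},\qquad K''=K_W\,\Theta(l^2-u^2)\,\Theta(l^2-v^2). \label{cutoffs}
\ee

We allow kernels which are distributions and which depend on $x$. Let $\cE=C^\infty(\R^d)$, with the topology of locally uniform convergence of all derivatives. By a \emph{product} we mean a continuous bilinear map $\star:\cE\times\cE\to\cE$. We use the following terms.
\begin{itemize}
\item The product has \emph{range} $l$ if $(f\star g)(x)$ depends only on the restrictions of $f$ and $g$ to the closed ball $B(x,l)$.
\item It is \emph{admissible} if it is associative, $1\star f=f\star1=f$, and $[x_\mu,x_\nu]_\star=i\theta_{\mu\nu}$.
\item It is \emph{$H$-invariant}, for a subgroup $H\subset\R^d$, if the translations in $H$ are automorphisms of it. By continuity we may take $H$ to be closed.
\item It has \emph{order} $s$, $0\leq s<1$, if for every compact set $\Omega$ there are a closed ball $\Omega'$ and a constant $C$ such that
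\be
\sup_\Omega|f\star g|\leq C\,\|f\|_{C^s(\Omega')}\,\|g\|_{C^s(\Omega')}. \label{order}
\ee
Here $C^0$ denotes the supremum norm and $C^s$, $s>0$, the H\"older norm.
\end{itemize}
A finite range kernel which is an integrable function or a measure in $(u,v)$, with total variation locally bounded in $x$, has order zero.

Finally, let $e_p(x)=e^{ip\cdot x}$ for $p\in\mathbb C^d$, and put $m(p,q)=(e_p\star e_q)(0)$. By continuity, $|(f\star g)(0)|$ is bounded by a constant times the $C^k$ norms of $f$ and $g$ on some ball, for some $k$. Hence $m$ is an entire function of exponential type,
\be
|m(p,q)|\leq C e^{C(|p|+|q|)}. \label{type}
\ee
For a translation invariant product we have $e_p\star e_q=m(p,q)e_{p+q}$. Plane waves span a dense subspace of $\cE$, so $m$ then determines the product. Associativity gives the familiar cocycle condition (cf.\ \cite{GLV})
\be
m(p,q)\,m(p+q,r)=m(q,r)\,m(p,q+r). \label{cocycle}
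\ee

\section{Modifying the star-product \label{mod}}

\subsection{Statement of the results}

\noindent{\bf Theorem.} {\it Let $l>0$, $0\leq s<1$, and let $H$ be a closed subgroup of $\R^d$. An admissible $H$-invariant product of range $l$ and order $s$ exists if and only if $H\neq\R^d$ and $s>0$.}

\medskip
The theorem follows from statements 1, 3 and 4 below. Statement 2 treats kernels with tails, and statement 5 treats rotations.

\begin{enumerate}
\item Every associative translation invariant product is of the form $f\star g=c\,fg$ with a constant $c$. No unit is assumed here.

\item Let the kernel $K\neq0$ in \eqref{kernel} be a finite measure on $\R^{2d}$, such that either $\int K\neq0$ or $\int e^{\delta(|u|+|v|)}|K|<\infty$ for some $\delta>0$. If \eqref{kernel} is associative on bounded continuous functions, then it is commutative, and $K$ is not an integrable function.

\item No admissible product of finite range has order zero. Moreover, for an admissible product of finite range, the algebra $(C_c^\infty(\R^d),\star)$ has no nonzero representation by bounded operators.

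\item For every $l>0$, every closed subgroup $H\neq\R^d$ and every integer $N\geq2$ there is an admissible $H$-invariant product of range $l$ with the following properties.
\begin{enumerate}
\item It is Hermitian, $\overline{f\star g}=\bar g\star\bar f$.
\item $P\star P'=P*_WP'$ for all polynomials with $\deg P+\deg P'\leq N$.
\item For every $0<s<1$ there is a constant $C_s$, independent of $x$, with
\be
|(f\star g)(x)|\leq C_s\|f\|_{C^s(B(x,l))}\|g\|_{C^s(B(x,l))}. \label{holder}
\ee
\item The dilated product
\be
(f\star_hg)(x)=\big(f(h\,\cdot)\star g(h\,\cdot)\big)(x/h) \label{dil}
\ee
has noncommutativity parameter $h^2\theta$ and range $hl$. For $f,g\in\cE$, locally uniformly in $x$ as $h\to0$,
\be
(f\star_hg)(x)=\sum_{2k\leq N}\frac1{k!}\Big(\frac{ih^2}2\theta_{\mu\nu}\frac{\partial}{\partial x_\mu}\frac{\partial}{\partial y_\nu}\Big)^kf(x)g(y)\Big|_{y=x}+O(h^{N+1}). \label{limit}
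\ee
\end{enumerate}

\item If $\theta_{12}\neq0$, no admissible product is invariant under both the translations of the $(x_1,x_2)$-plane and the rotation of this plane by $\pi/2$.
\end{enumerate}

\subsection{Translation invariant modifications}

\subsubsection{Cutoffs \label{cut}}

To prove statement 1 we may assume $m\not\equiv0$. The main point is that associativity forbids zeros of $m$, even at complex momenta. We repeatedly use that a product of two analytic functions vanishes identically only if one of the factors does.

Setting $q=0$ in \eqref{cocycle} gives $[m(p,0)-m(0,r)]\,m(p,r)=0$. Therefore
\be
m(p,0)=m(0,r)=c \label{axes}
\ee
for some constant $c$. Setting $q=-p$ gives
\be
c\,m(p,-p)=m(-p,r)\,m(p,r-p).
\ee
Each factor on the right is obtained from $m$ by an invertible linear change of variables, so neither vanishes identically. Hence $c\neq0$.

Now fix $p,q\in\mathbb C^d$ and regard the right hand side of \eqref{cocycle} as a function of $r$. Its first factor equals $c$ at $r=0$, and its second factor equals $c$ at $r=-q$. Their product is thus not identically zero, and the left hand side shows that $m(p,q)\neq0$.

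We can therefore write $m=c\,e^{\alpha}$ with $\alpha$ entire and $\alpha(0,0)=0$. By \eqref{type}, $\mathrm{Re}\,\alpha\leq C(1+|p|+|q|)$. The Borel-Carath\'eodory inequality, applied on each complex line through the origin, shows that $\alpha$ is linear. Then \eqref{axes} forces $\alpha=0$, which proves statement 1.

In particular, the step-function kernel $K''$ is not associative for any $l$ and $\theta$, since it is not a multiple of $\delta(u)\delta(v)$. Changing the shape of the cutoff, or adding derivatives of $\delta$-functions, cannot give a noncommutative associative product either.

\subsubsection{Damping}

For the kernels of statement 2, $m$ is the Fourier transform of $K$. It is uniformly continuous on real momenta and satisfies \eqref{cocycle} there. We have $c=m(0,0)\neq0$. In the first case this is assumed. In the second case $m$ is real analytic, and the proof of $c\neq0$ in section \ref{cut} applies unchanged.

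Setting $p=q=0$ in \eqref{cocycle} gives $c\,m(0,r)=m(0,r)^2$, so $m(0,r)=c$ for all $r$ by continuity. Setting $q=r=0$ similarly gives $m(p,0)=c$. By the Riemann-Lebesgue lemma, $K$ cannot be an integrable function. The nonassociativity of $K'$ found in \cite{LZ} is thus shared by every exponentially decaying damping of $K_W$.

By uniform continuity, for all sufficiently small $p$ both $m(p,q)/c$ and $m(q,p)/c$ lie within $1/5$ of $1$, for every $q$. For such $p$, \eqref{cocycle} shows that $m(q,r)\neq0$ implies $m(p+q,r)\neq0$. Starting at $q=0$ and taking small steps, we find that $m$ has no real zeros. Hence
\be
e_p\star e_q=\beta(p,q)\,e_q\star e_p,\qquad \beta(p,q)=m(p,q)/m(q,p).
\ee
Since $e_{p+p'}$ is a nonzero multiple of $e_p\star e_{p'}$, the function $\beta$ is multiplicative in each argument. For small $p$ the values of $\beta(p,\cdot)$ form a multiplicative group lying within $1/2$ of $1$, and such a group is trivial. Multiplicativity in $p$ gives $\beta\equiv1$. So $K$ is symmetric in $u$ and $v$, which proves statement 2.

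\subsection{Position dependent kernels}

Let now $\star$ be any admissible product of range $l$, with no symmetry assumed. Take $f\in C_c^\infty(\R^d)$, $f\neq0$, and consider the left ideal
\be
I=\{u\star f:\ u\in\cE\}.
\ee
It contains $f$, and all its elements are supported in one compact set $\Omega$, the closed $l$-neighbourhood of the support of $f$. Choose $\mu,\nu$ with $\theta_{\mu\nu}\neq0$. The operators $Xg=x_\mu\star g$ and $Yg=x_\nu\star g$ preserve $I$, and $XY-YX=i\theta_{\mu\nu}$.

By the theorem of Wintner and Wielandt \cite{WW}, two such operators cannot both be bounded on a nonzero normed space. Indeed, $XY^{n+1}-Y^{n+1}X=i\theta_{\mu\nu}(n+1)Y^n$ gives
\be
(n+1)|\theta_{\mu\nu}|\,\|Y^n\|\leq2\|X\|\,\|Y\|\,\|Y^n\|.
\ee
Thus $Y^n=0$ for large $n$, and the same identity lowers $n$ step by step to zero, which is absurd.

If the product had order zero, \eqref{order} would make $X$ and $Y$ bounded on $I$ in the supremum norm. This proves the first part of statement 3.

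For the second part, let $\varrho$ be a representation of $(C_c^\infty,\star)$ by bounded operators, and let $\chi\in C_c^\infty$ equal $1$ on the $l$-neighbourhood of $\Omega$. For $g\in I$ we have $Xg=(\chi x_\mu)\star g$, because both sides agree on $\Omega$ and vanish outside it. The same holds for $Y$. So $X$ and $Y$ are bounded for the seminorm $\|\varrho(g)\|$, and the quotient of $I$ by the null space of this seminorm must be zero. Hence $\varrho(f)=0$ for every $f$.

\subsection{A product of finite range \label{constr}}

Write $x=(y,t)\in\R^{d-1}\times\R$, let $\ev$ be the unit vector in the $t$-direction, and put
\be
\Gamma=\R^{d-1}\times2\pi\Z,\qquad \T=\R/2\pi\Z.
\ee
To prove statement 4 it suffices to construct, for every $\theta$, a $\Gamma$-invariant admissible product with the properties (a)--(c), whose range $L$ depends only on $N$. Indeed, a closed subgroup $H\neq\R^d$ is, after a rotation of the coordinates, contained in $\R^{d-1}\times a\Z$ for some $a>0$. We choose $h=a/(2\pi M)$ with an integer $M$ so large that $hL\leq l$, carry out the construction for $\theta/h^2$, and apply the dilation \eqref{dil}. Property (d) will follow from (b) and (c).

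The idea is to regard the modes of a function in the $t$-direction as infinitely many internal components of a field on $\Gamma$, and to let these components carry a Weyl algebra. We construct a linear isomorphism $T$ from $\cE$ onto the algebra of such fields, so that both $T$ and $T^{-1}$ have finite range. We then transport the product back to $\cE$.

Several ingredients are known. Attaching a Weyl algebra to each point is the starting point of Fedosov's formal construction \cite{Fed}. Fr\'echet completions of the Weyl algebra are studied in \cite{Wal}, and representations of $\cE$ as a sequence space in \cite{Vogt}. Section \ref{fold} uses the smooth periodization of Wickerhauser \cite{Wic}, which is based on the Coifman-Meyer projections \cite{CM}. We prove all the properties that we use.

\subsubsection{The internal algebra}

List the multi-indices $\alpha\in\mathbb N^d$ in order of nondecreasing degree and then interchange the first two entries. This gives a sequence $\alpha_0,\alpha_1,\dots$ with $\alpha_1=0$. The interchange will be used in section \ref{match}. If $n(\alpha)$ is the position of $\alpha$ in the list, then $n(\alpha)+1$ lies between two positive multiples of $(1+|\alpha|)^d$.

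Let $\cB$ be the Fr\'echet space of series in auxiliary variables $\xi_1,\dots,\xi_d$,
\be
G=\sum_{n\geq0}G_n(t)\,\xi^{\alpha_n},\qquad \|G\|_{k,\sigma}=\sum_ne^{\sigma n}\|G_n\|_{C^k(\T)}<\infty\quad\text{for all }k,\sigma\geq0 .
\ee
We multiply such series pointwise in $t$ and by \eqref{moyal} in $\xi$, and denote the result by $G\cdot G'$.

To see that this is well defined, write $\xi^\alpha*_W\xi^\beta=\sum_\gamma c_{\alpha\beta}^\gamma\xi^\gamma$. Only $|\gamma|\leq|\alpha|+|\beta|$ occurs, so $n(\gamma)\leq\kappa\,(n(\alpha)+n(\beta)+1)$ for a constant $\kappa$. With $\vartheta=\max|\theta_{\mu\nu}|$, the expansion of \eqref{moyal} gives, for every $\eta>0$,
\be
\sum_\gamma|c_{\alpha\beta}^\gamma|\leq\sum_k\binom{|\alpha|}{k}(\vartheta|\beta|)^k=(1+\vartheta|\beta|)^{|\alpha|}\leq C_\eta\,e^{\eta(n(\alpha)+n(\beta))}.
\ee
The last step holds because $d\geq2$. Consequently
\be
\|G\cdot G'\|_{k,\sigma}\leq C_{k,\sigma,\eta}\,\|G\|_{k,\kappa\sigma+\eta}\,\|G'\|_{k,\kappa\sigma+\eta}. \label{Best}
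\ee
The multiplication is therefore continuous. Finite sums are dense in $\cB$, so it inherits the properties of $*_W$: it is associative, it has the unit $1$, and complex conjugation of the coefficients reverses the order of factors.

We denote by $\cA=C^\infty(\Gamma,\cB)$ the algebra of smooth $\cB$-valued fields on $\Gamma$, multiplied pointwise.

\subsubsection{Cutting the line into circles \label{fold}}

Choose a smooth real function $\omega$ with $\omega(t)^2+\omega(-t)^2=1$ and $\omega(t)=1$ for $t\geq1$. For $v\in C^\infty[-\pi,\pi]$ set
\be
(Rv)(t)=\omega(t)^2v(t)+\omega(t)\omega(-t)v(-t).
\ee
On the pair $(v(t),v(-t))$ this is the projection onto the unit vector $(\omega(t),\omega(-t))$. Hence $R^2=R$. Also $Rv=v$ for $t\geq1$ and $Rv=0$ for $t\leq-1$.

For $f\in\cE$ and $z\in\Gamma$ put $f_z(t)=f(z+t\ev)$, $|t|\leq\pi$, and define
\be
(Sf)_z=Rf_z+(1-R)f_{z+2\pi\ev}. \label{S}
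\ee
This function equals $f(z+t\ev)$ near $t=\pi$ and $f(z+(t+2\pi)\ev)$ near $t=-\pi$. It is therefore a smooth function on $\T$. Conversely, given a smooth family $g_z\in C^\infty(\T)$, the pieces
\be
f_z=Rg_z+(1-R)g_{z-2\pi\ev} \label{Sinv}
\ee
fit together to a smooth function on $\R^d$, because they give $f(z+t\ev)=g_z(t)$ on both sides of $t=\pi$. Since $R^2=R$, the maps \eqref{S} and \eqref{Sinv} are inverse to each other.

Thus $S:\cE\to C^\infty(\Gamma,C^\infty(\T))$ is a topological isomorphism with $S1=1$. It commutes with conjugation and with the translations in $\Gamma$. Both $S$ and $S^{-1}$ only relate points $x$ and $z$ with $|x-z|\leq3\pi$. They are bounded in the local supremum and H\"older norms, uniformly in position.

\subsubsection{Splitting the modes on a circle}

We next identify $C^\infty(\T)$ with $\cB$. Every nonzero integer is uniquely of the form $3^j(3b\pm1)$ with $j\geq0$ and $b\in\Z$. Writing $\langle g\rangle$ for the mean of $g\in C^\infty(\T)$, we therefore have a unique decomposition
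\be
g(t)=\langle g\rangle+\sum_{j\geq0}\Big[u_{2j}(3^{j+1}t)\cos(3^jt)+u_{2j+1}(3^{j+1}t)\sin(3^jt)\Big] \label{triadic}
\ee
with $u_n\in C^\infty(\T)$. In terms of Fourier coefficients,
\be
\hat g\big(3^j(3b\pm1)\big)=\tfrac12\big(\hat u_{2j}(b)\mp i\hat u_{2j+1}(b)\big).
\ee
For every $k$ the left hand side is bounded by $C_k3^{-jk}(1+|b|)^{-k}\|g\|_{C^k}$. Hence the sequence $(u_n)$ belongs to $\cB$ and depends continuously on $g$. Conversely, the $C^k$ norm of the $j$-th bracket in \eqref{triadic} is at most $C_k3^{jk}(\|u_{2j}\|_{C^k}+\|u_{2j+1}\|_{C^k})$. So $g\mapsto(\langle g\rangle,(u_n))$ is a topological isomorphism onto $\mathbb C\oplus\cB$.

We absorb the extra constant by shifting all the mean values by one place:
\be
(\Phi g)_n=u_n-\langle u_n\rangle+\langle u_{n-1}\rangle,\qquad\langle u_{-1}\rangle:=\langle g\rangle.
\ee
If $G=\Phi g$, then $\langle g\rangle=\langle G_0\rangle$ and $u_n=G_n-\langle G_n\rangle+\langle G_{n+1}\rangle$. Hence $\Phi:C^\infty(\T)\to\cB$ is a topological isomorphism, and it commutes with conjugation. We claim that
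\be
\|\Phi^{-1}G\|_{C^0}\leq3\|G\|_{0,0},\qquad\|\Phi g\|_{0,s/2}\leq C_s\|g\|_{C^s}\quad(0<s<1). \label{Phiest}
\ee

The first bound is read off from \eqref{triadic}. For the second, let $M_j$ be the average over translations by multiples of $2\pi/3^j$, which is the projection onto the frequencies divisible by $3^j$. The function $M_jg$ has period $2\pi/3^j$ and mean $\langle g\rangle$, and its H\"older norm does not exceed that of $g$. Therefore $|M_jg-\langle g\rangle|\leq C3^{-js}\|g\|_{C^s}$. The $j$-th bracket in \eqref{triadic} is $g_j=(M_j-M_{j+1})g$, and
\be
u_{2j}(3^{j+1}t)=2M_{j+1}\big[g_j\cos(3^j\cdot)\big](t),
\ee
with the same formula for $u_{2j+1}$ and the sine. So $u_{2j}$ and $u_{2j+1}$ are bounded by $C3^{-js}\|g\|_{C^s}$. Since $e<3$, the sum with the weights $e^{sn/2}$ converges, which proves \eqref{Phiest}.

Applying $\Phi$ at each $z\in\Gamma$, we obtain a topological isomorphism
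\be
T_0=\Phi S:\ \cE\to\cA .
\ee

\subsubsection{Matching the coordinates \label{match}}

The map $T_0$ does not yet send the coordinates to fields which satisfy \eqref{ccr}. For a polynomial $P$, the field we want is
\be
(\Pi P)(z)=P(z+\xi),
\ee
taken constant in $t\in\T$. Translation invariance of \eqref{moyal} gives
\be
\Pi P\cdot\Pi P'=\Pi(P*_WP'). \label{hom}
\ee
Let $\cP_N$ be the space of polynomials of degree at most $N$. We now correct $T_0$ so that it agrees with $\Pi$ on $\cP_N$, without spoiling the finite range of its inverse.

First we note that every linear map $\iota:\cP_N\to\cA$ which commutes with the translations in $\Gamma$ is given by a convolution of finite range. Fix a smooth weight $w\geq0$ on $\Gamma$, positive exactly on $\{|y|<1\}\times\{0,2\pi,\dots,2\pi N\}$. No nonzero element of $\cP_N$ vanishes on this set, so $\cP_N$ has a real basis $P_i$ which is orthonormal with respect to $w$. For $v\in C^\infty(\Gamma)$ put
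\be
(E_\iota v)(z)=\sum_i\Big(\int_\Gamma dz'\,w(z')P_i(z')\,v(z+z')\Big)\,(\iota P_i)(0), \label{E}
\ee
where $\int_\Gamma$ is the integral over $y$ and the sum over the lattice. If $v=P|_\Gamma$ with $P\in\cP_N$, the integrals are the coefficients of $P(z+\cdot)$ in the basis $P_i$. Hence
\be
E_\iota(P|_\Gamma)=\iota P. \label{reprod}
\ee
The operator $E_\iota$ has range $\rho=2\pi N+1$, and its values lie in a fixed finite dimensional subspace of $\cB$.

Next we single out two scalar components of a field $G\in\cA$,
\be
\lambda_0G=\langle G_0\rangle,\qquad\lambda_1G=\langle G_1\rangle,
\ee
and the projection $QG=(\lambda_0G)\,\xi^{\alpha_0}$. They satisfy $\lambda_0(1-Q)=0$ and $\lambda_1Q=0$.

A polynomial can be recovered from the component $\lambda_1$ of $\Pi P$. Indeed, $\alpha_1=0$ gives $\lambda_1\Pi P=P|_\Gamma$. It can also be recovered from the component $\lambda_0$ of $T_0P$. By \eqref{S},
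\be
(\lambda_0T_0P)(z)=\langle(SP)_z\rangle=(DP)(z),\qquad(DP)(x)=\int dt\,\varphi(t)P(x+t\ev),
\ee
where $\varphi$ is a real bounded function of compact support. Since $S1=1$, we have $\int\varphi=1$. So $D-1$ lowers the degree, and $D$ is invertible on $\cP_N$. It also commutes with translations.

Now define
\be
\iota_0=(1-Q)(\Pi-T_0)D^{-1},\qquad\iota_1=Q(\Pi-T_0),\qquad V_j=1+E_{\iota_j}\lambda_j\quad(j=0,1).
\ee
We have $\lambda_jE_{\iota_j}=0$, and therefore
\be
V_j^{-1}=1-E_{\iota_j}\lambda_j .
\ee
So $V_j$ and $V_j^{-1}$ both have range $\rho$. For $P\in\cP_N$, \eqref{reprod} gives
\be
V_0T_0P=T_0P+(1-Q)(\Pi-T_0)P=QT_0P+(1-Q)\Pi P.
\ee
The component $\lambda_1$ of this field is $P|_\Gamma$. Applying $V_1$ thus adds $Q(\Pi-T_0)P$, and the result is $\Pi P$. We have obtained a topological isomorphism
\be
T=V_1V_0T_0:\ \cE\to\cA,\qquad TP=\Pi P\quad\text{for }P\in\cP_N. \label{T}
\ee

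\subsubsection{The product and its properties}

The new product is
\be
f\star g=T^{-1}(Tf\cdot Tg). \label{new}
\ee
It is continuous and associative because the multiplication in $\cA$ is. Every factor of $T$ commutes with conjugation and with the translations in $\Gamma$, so the product is Hermitian and $\Gamma$-invariant. Since $T1=\Pi1$ is the unit of $\cA$, the function $1$ is the unit of $\star$.

If $\deg P+\deg P'\leq N$, then \eqref{hom} and \eqref{T} give $TP\cdot TP'=T(P*_WP')$. This is property (b). As $N\geq2$, it includes
\be
x_\mu\star x_\nu=x_\mu x_\nu+\tfrac i2\theta_{\mu\nu},
\ee
so the product is admissible. Both $T$ and $T^{-1}$ have range $3\pi+2\rho$. The product therefore has range $L=6\pi+4\rho$, independently of $\theta$.

For property (c), note from \eqref{E} that $V_j^{\pm1}$ is bounded for the local supremum over $z$ of each norm $\|\cdot\|_{0,\sigma}$. We use the first bound in \eqref{Phiest}, then \eqref{Best} with $k=\sigma=0$ and $\eta=s/2$, and then the second bound in \eqref{Phiest}. With suprema over $|z-x|\leq L/2$, this gives
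\begin{align}
|(f\star g)(x)|&\leq C\sup_z\|Tf(z)\cdot Tg(z)\|_{0,0}\nonumber\\
&\leq C'\sup_z\|Tf(z)\|_{0,s/2}\,\|Tg(z)\|_{0,s/2}\nonumber\\
&\leq C''\|f\|_{C^s(B(x,L))}\|g\|_{C^s(B(x,L))},
\end{align}
with constants independent of $x$.

For property (d), put $u_0=x/h$. Taylor's formula gives
\be
f(hu)=\sum_{i\leq N}h^iF_i(u-u_0)+O(h^{N+1})
\ee
in the $C^1$ norm on any ball of fixed radius about $u_0$, locally uniformly in $x$. Here $F_i$ is the homogeneous Taylor term of degree $i$ of $f$ at $x$. Let $F_j'$ be the corresponding terms of $g$. By (c), the remainders and the terms with $i+j>N$ contribute $O(h^{N+1})$ to \eqref{dil}. By (b), the other terms give
\be
\sum_{i+j\leq N}h^{i+j}(F_i*_WF_j')(0).
\ee
Only $i=j=k$ contributes, and it gives the $k$-th term of \eqref{limit}. This completes the proof of statement 4, and of the theorem.

The degree $N$ cannot be taken infinite. A product which agreed with $*_W$ on all polynomials would be translation invariant, since polynomials are dense in $\cE$. This is excluded by statement 1.

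\subsection{Rotations in the noncommutative plane}

For $d\geq3$ the lattice can be placed in a direction transverse to the $(x_1,x_2)$-plane, so that all translations of that plane survive. Statement 5 says that its rotations are then necessarily broken.

Suppose that an admissible product has the symmetries of statement 5. Then $\partial_1$ and $\partial_2$ are derivations, and the rotation $J$ with $Jx_1=x_2$, $Jx_2=-x_1$ is an automorphism. Let $\mathcal F$ be the subalgebra of functions independent of $x_1$ and $x_2$, on which $J$ acts trivially. In the following $\mu,\nu\in\{1,2\}$.

For $a\in\mathcal F$, the commutator $[x_\mu,a]_\star$ is annihilated by $\partial_1$ and $\partial_2$, so it lies in $\mathcal F$. It also changes sign under $J^2$. Hence it vanishes.

Consider the formal power series in a variable $\zeta$
\be
U_\mu=\sum_k\frac{(i\zeta)^k}{k!}x_\mu^{\star k},\qquad a_\mu=e^{i\zeta x_\mu}\star U_\mu^{-1},
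\ee
where powers and the inverse are taken with respect to $\star$. Since $\partial_\nu U_\mu=i\zeta\delta_{\mu\nu}U_\mu$, the coefficients of $a_\mu$ lie in $\mathcal F$. Therefore $a_2=Ja_1=a_1$, and this series commutes with $U_1$ and $U_2$. The commutation relation gives $U_1\star U_2=e^{-i\theta_{12}\zeta^2}U_2\star U_1$. As $e^{i\zeta x_\mu}=a_1\star U_\mu$, we obtain
\be
(e^{i\zeta x_1}\star e^{i\zeta x_2})(0)=e^{-i\theta_{12}\zeta^2}\,(e^{i\zeta x_2}\star e^{i\zeta x_1})(0). \label{weyl}
\ee
By \eqref{type}, the two star-products in \eqref{weyl} are entire functions of $\zeta$ of exponential type, and both equal $1$ at $\zeta=0$. The identity of power series is thus an identity of functions. The two functions have the same zeros, so by Hadamard's factorization theorem their quotient is the exponential of a linear function. This contradicts $\theta_{12}\neq0$ and proves statement 5.

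\section{Concluding remarks and discussion \label{concl}}

We have shown that the commutation relation \eqref{ccr} and associativity do not by themselves force an infinite range of nonlocality. They do so in combination with full translation invariance. No modification of the type considered in \cite{LZ} can therefore succeed, since all of them are translation invariant. Once a single translation is broken to a lattice, the product \eqref{new} meets both basic requirements of \cite{LZ} exactly. Its range can be any multiple of the noncommutativity length, and by \eqref{limit} it reproduces the Weyl-Moyal expansion to a prescribed order on slowly varying fields.

Finite range has a price. The Weyl-Moyal product of test functions is represented by the composition of bounded operators through Weyl quantization. By statement 3, no admissible product of finite range has such a representation. By statement 5, none has the full Euclidean symmetry of a noncommutative plane. These two features do not depend on our construction.

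The product \eqref{new} has a further limitation: the integral is not a trace for it. For $v\in C_c^\infty(\Gamma)$ and $\theta_{\mu\nu}\neq0$, the field $v\,1=[v\xi_\mu,\xi_\nu]/(i\theta_{\mu\nu})$ is a commutator. Let $0\leq v\leq1$, with $v=1$ on a large ball and $v=0$ beyond unit distance from it. Then $T^{-1}(v\,1)$ is uniformly bounded, and it differs from the characteristic function of the ball only in a shell of fixed thickness. Its integral is therefore nonzero when the ball is large.

We have not decided whether some other admissible product of finite range makes the integral a trace, as one would want for gauge invariant actions. Nor have we studied UV/IR mixing for interactions built from \eqref{new}. The argument of \cite{GLV} for the persistence of the mixing assumes translation invariance, so it does not apply to this product.

\end{document}
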